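# Algebraic approach to mean field fracture in high dimensional fiber bundle models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the fiber bundle model with nearest neighbor load sharing reaches its mean field limit as the lattice dimension $D$ grows. Simulations up to $D=8$ suggested an exponential approach. For exponentially distributed thresholds we prove that the approach is algebraic: the fracture strength is $\sigma_c^{MF}[1-(4e-9)/(16D)+O(D^{-6/5})]$. This holds for periodic lattices of any side $L\ge3$, provided the logarithm of the number of fibers is bounded by a power of $D$. We also obtain the exact $1/D$ corrections to the constitutive curve and the mean burst size, and prove that burst sizes converge to the mean field law with exponent $5/2$.

## I. Introduction

A slowly loaded heterogeneous solid breaks through a sequence of bursts, the last of which destroys the sample. Fiber bundle models reduce this process to random failure thresholds and a rule of load transfer [1]. With equal load sharing (ELS), the mean field case, both the strength [2] and the burst statistics [3] are known exactly. With local load sharing (LLS), knowledge beyond one dimension rests largely on simulations.

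Danku, Ódor and Kun [4] simulated nearest neighbor load sharing in one to eight dimensions. They found a crossover towards mean field behavior and fitted the strength by

$$\langle\sigma_c\rangle=\sigma_c^*+\text{const}\times e^{-D/D^*},\qquad D^*\approx1.65. \tag{1}$$

Sinha, Kjellstadli and Hansen [5] used a different, history independent rule. They found numerically that the area between the LLS and ELS load curves decays roughly as $D^{-3.5}$. Convergence to the mean field strength has also been observed on random graphs of growing degree [6]. To our knowledge, neither the limit nor the rate has been derived for the lattice model of Ref. [4].

In the present paper we derive both. The leading correction is of order $1/D$, so Eq. (1) cannot be the asymptotic law. Its coefficient is set by the variance of the loads on intact fibers. Most of the work goes into showing that no rare region of the exponentially large lattice triggers an earlier collapse.

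## II. Local load sharing fiber bundle model in D dimensions

We place $N=L^D$ fibers on a periodic hypercubic lattice with $L\ge3$ and coordination number $z=2D$. The thresholds $\sigma^{th}_x$ are independent and exponential with mean $\lambda$. We set $\lambda$ and the Young modulus to one.

Between avalanches all intact fibers receive equal load increments, whose running sum is $s$. A *step* of the dynamics has three parts:

1. The intact fibers receive their increments.
2. They are *tested*, and those loaded above threshold break.
3. The load of each newly broken fiber is divided equally among its neighbors that are still intact. It arrives in the next step.

If no neighbor is intact, the load goes to the nearest intact fibers, in any proportions determined by the history. Loading resumes when no fiber breaks. We treat loading intervals as limits of small steps, so that a single fiber triggers each avalanche.

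The stress $\sigma$ is the total load divided by $N$. The strain $\varepsilon$ is the mean load of the intact fibers, as in Ref. [6]. The strength $\sigma_c$ is the stress of the last stable state. Throughout we assume

$$\ln N\le D^A \tag{2}$$

for an arbitrary fixed integer $A$. Statements hold for large $D$, uniformly in $L$, outside an event of probability $O(e^{-\sqrt D})$.

## III. Macroscopic response

The ELS bundle obeys $\sigma=\varepsilon e^{-\varepsilon}$ and has strength $\sigma_c^{MF}=1/e$. Define

$$v(x)=\int_0^x y^2e^y\,dy-\frac{x^4}{4},\qquad v(1)=e-\frac94 .$$

**Theorem 1.** *The bundle survives until its strain exceeds $1-D^{-3/5}$. Up to that point its stable states satisfy*

$$\sigma=\varepsilon e^{-\varepsilon}\left[1-\frac{v(\varepsilon)}{4D}+O(D^{-6/5})\right]. \tag{3}$$

*Its strength is*

$$\sigma_c=\sigma_c^{MF}\left[1-\frac{4e-9}{16D}+O(D^{-6/5})\right]. \tag{4}$$

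Since $\sigma_c$ is at most the sample mean of the thresholds, Eq. (4) also holds for the disorder averaged strength.

The coefficient can be guessed as follows. Let $\ell_x$ be the load of fiber $x$, and let $I_x=1$ if it is intact and $0$ otherwise. An intact fiber survives an increment $u$ with probability $e^{-u}$, so $I_xe^{\ell_x}$ keeps mean one. At given strain, this lowers the stress by a fraction equal to half the load variance. A neighbor that broke at load $y$ has delivered about $ye^y/z$, and $z$ independent such contributions have variance $v(\varepsilon)/z$.

This argument assumes that the bundle survives to within $o(D^{-1/2})$ of the critical strain, a margin smaller than the load fluctuations themselves. Sections IV–VII prove the theorem.

## IV. Fluctuations and rare overloads

### A. Notation

Let $Pg(x)$ be the average of a field $g$ over the neighbors of $x$, and let $\langle g\rangle$ now denote its lattice average. Put $\theta=z^{-1/2}$ and $a\wedge b=\min(a,b)$. A closed walk of $2j$ steps uses at most $j$ directions, so

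$$\sum_yP^j(x,y)^2=P^{2j}(x,x)\le C_jz^{-j}. \tag{5}$$

We let an integer $k$ tend to infinity with $D$, so slowly that all constants below that depend only on $k$ and $A$ are at most $\ln z$. They are denoted by $C$. Define

$$\|g\|_p=\max_x\,[P^k|g|^p(x)]^{1/p}.$$

The operator $P$ is a contraction in these norms, and $|\langle g\rangle|\le\|g\|_1$.

Let $g^*$ be the supremum of $|g|$ over the past. Adapting a notation from random matrix theory [7], we write $g\prec\Lambda$, or $g=O_\prec(\Lambda)$, if $\|g^*\|_p\le z^\kappa\Lambda$ for all fixed $p$ and $\kappa>0$. This relation is compatible with sums, products and $P$.

A quantity is *negligible* if it is $\prec z^{-m}$ for every fixed $m$. A set is *sparse* if its indicator is negligible. Neighborhoods of fixed radius of sparse sets are sparse. Our fields are bounded by powers of $z$, so $g\prec\Lambda$ means that $g^*\le z^\kappa\Lambda$ outside a sparse set. Relations between fields are understood outside sparse sets.

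We shall use the following fact twice. If $0\le g\le g_0+C(P+P^2)g+g_1$, with $g_0$ a number and $g_1\geq0$, then $k$ iterations give

$$g\le C(g_0+\|g\|_1)+C\sum_{j<2k}P^jg_1. \tag{6}$$

Thus a bound in $\|\cdot\|_1$ becomes a bound in the sense of $\prec$.

### B. Martingales

Set $K_0=2$, $K_{j+1}=3+2K_je^{K_j}$ and $K=K_k$. The process

$$E_x=e^{\ell_x\wedge K}\,\mathbf 1\{\sigma_x^{th}>\ell_x\wedge K\},$$

updated at each test of $x$, is a martingale. Its total variation and its summed conditional variances are at most $C$. Within a step, the tests are conditionally independent.

We write $d$ for an increment and $\int$ for a sum over steps. For loads below $K$, with $E$ taken before the test,

$$-e^{\ell}\,dI=-dE+E\,(e^{d\ell}-1). \tag{7}$$

Freedman's inequality [8] concerns a martingale started at zero, with increments at most $b$ and summed conditional variances at most $w$. It bounds the probability of reaching $y$ by $\exp[-y^2/2(w+by)]$. For weights $w_y$ fixed at a stopping time and predictable $|H_y|\le C$, it gives

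$$\Big|\sum_yw_y\int H_y\,dE_y\Big|\le C\Big(\sum_yw_y^2\Big)^{1/2}\ln N, \tag{8}$$

except with probability $N^{-3}$. Since $N\ge3^D$, lattice averages of such martingales are negligible.

**Lemma 1.** *Let $Y_x$ be martingales started at zero whose increments, given the past, depend only on tests within a fixed distance $r$ of $x$. Tests may be revealed singly or step by step. If the increments have predictable bounds $\prec\Lambda$, and the summed conditional variances are $\prec\Lambda^2$, then $Y\prec\Lambda$. This holds simultaneously for polynomially many such fields.*

*Proof.* Stop $Y_x$ before either assumed bound, enlarged by $z^\kappa$, fails. This affects only a sparse set. Freedman's exponential supermartingale shows that $|Y_x|$ then reaches $z^{3\kappa}\Lambda$ with probability at most $2e^{-z^\kappa}$. For sites at mutual distances above $2r$ these supermartingales multiply, and so do the probability bounds.

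Put $N_0=z^A\ge\ln N$. A union bound excludes $N_0$ separated exceptional sites in any ball of radius $k$. Each such ball therefore contains at most $z^{2r+1}N_0$ exceptional sites, and these form a sparse set by Eq. (5). ∎

In particular, for predictable $H$ of fixed range, $\sum_y\int H_{xy}dE_y\prec\Lambda$ whenever $\sum_y(H_{xy}^*)^2\prec\Lambda^2$.

### C. Overloaded clusters

Let $a=PI$. A fiber is *heavy* once its load exceeds $K$. It is a *funnel* if it breaks with $a<e^{-K}/2$, where $a$ is taken after the tests of that step. Heavy fibers and funnels are called *irregular*.

For a regular broken fiber let $V=\ell/a\le C$ at its break, and put $V=0$ otherwise. An intact fiber carries the load $\bar\ell+W$, where $\bar\ell=s+PV$ and $W$ is the load received from irregular fibers. The field $\bar\ell$ is defined at all sites. We set

$$\xi=\langle\bar\ell\rangle,\qquad\gamma=1-\xi,\qquad\delta=\bar\ell-\xi .$$

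**Lemma 2.** *As long as $\xi\le1$ and $\|\delta^*\|_1\le Cz^{-1/4}$, every cluster of irregular fibers, connected by jumps of length at most $4k$, has fewer than $N_0$ members. All loads are then at most $CN_0$, and the irregular fibers and the support of $W$ are sparse.*

*Proof.* We first note what the size bound implies. By Hoeffding's inequality and Eq. (5), $P^r\mathbf 1\{\sigma^{th}>K\}\ge e^{-K}/2$ everywhere for $r=2A+2$. Heavy fibers contribute only $CN_0z^{-r/2}=o(e^{-K})$ to this average. Hence released load always finds an intact fiber within distance $r$. A cluster receives at most $C$ per member from loading and regular breaks. The load bound follows, and sparseness follows from Eq. (5).

Let $\chi_c$ indicate the fibers whose load has exceeded $c$, and put

$$\nu=\sum_{j\le k}\big|P\mathbf 1\{\sigma^{th}>K_j\}-e^{-K_j}\big| .$$

Since $a\ge P\mathbf 1\{\sigma^{th}>c\}-P\chi_c$, for $c=K_j$ we have

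$$\mathbf 1\{a<e^{-c}/2\}\le C(\nu+P\chi_c). \tag{9}$$

A fiber has $V\le2ce^c$ unless $\chi_c=1$ or it broke with $a<e^{-c}/2$. A load above $K_{j+1}$ requires $W\ge1$ or $PV>1+2K_je^{K_j}$. Therefore

$$\chi_{K_{j+1}}\le W\wedge1+C(P+P^2)\chi_{K_j}+CP\nu .$$

Also $\chi_2\le2\delta^*+2(W\wedge1)$. We iterate $k$ times and apply Eq. (9) to funnels. The term containing $\delta^*$ is at most $Cz^{-1/4}$, so every irregular $x$ satisfies

$$1\le C\sum_{j=0}^{2k+1}P^j(W\wedge1+\nu)(x). \tag{10}$$

Following Ref. [9], we consider the first cluster to become too large. List the irregular fibers in order of appearance, and stop when a cluster $S$ has $|S|\ge N_0$. Then $|S|\le z^{4k+1}N_0$. All the load $W$ entering Eq. (10) for $x\in S$ was released by $S$ in earlier steps.

Write $(\cdot,\cdot)$ for the scalar product. Jensen's inequality for the spectral measure of $P^2$, with $j=2(A+4k+1)$, and Eq. (5) give

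$$(P\mathbf 1_S,P\mathbf 1_S)\le|S|\,(C|S|z^{-j})^{1/j}\le C|S|z^{-1/2}. \tag{11}$$

Call $x\in S$ *ordinary* if it has not released load as a funnel and $\sum_{j=1}^{2k+2}P^j\mathbf 1_S(x)\le z^{-1/8}$. By Eqs. (9) and (11), the remaining set $S'$ satisfies

$$|S'|\le C|S|z^{-1/8}+C(\mathbf 1_S,\nu).$$

An ordinary fiber sends at most a fraction $Cz^{-1/8}$ of its load into $S$. Let $O$ be the total load released by ordinary fibers, and $O'$ the total load leaving $S'$. Load conservation gives

$$O'\le C|S'|+Cz^{-1/8}O,\qquad O\le C|S|+O'+Cz^{-1/8}O .$$

In particular $O\le C|S|$.

Now sum Eq. (10) over $S$. The part of $W\wedge1$ on $S'$ contributes at most $C|S'|$. Elsewhere, load from $S'$ contributes at most $CO'$ and load from ordinary fibers at most $Cz^{-1/8}O$. It follows that

$$\sum_{j\le2k+1}(\mathbf 1_S,P^j\nu)\ge|S|/C .$$

For a fixed set $S$, the left side depends only on the thresholds and has mean at most $C\theta|S|$. Changing one threshold $\sigma_y^{th}$ changes it by at most $C\sum_{j=1}^{2k+2}P^j\mathbf 1_S(y)$. The bounded differences inequality [10] and Eq. (11) bound the probability of this event by $\exp(-|S|\sqrt z/C)$. There are at most $N(ez^{4k+1})^{|S|}$ connected sets of that size, and $|S|\ge\ln N$. A union bound finishes the proof. ∎

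In Secs. V and VI we write $\ell$ for $\bar\ell$. Outside a sparse set it is the true load of every intact fiber. Its increment in the current step is denoted by $u$.

## V. Avalanche dynamics

Let $\gamma_0=z^{-3/5}$, and let $t_1$ be the first stable time with $\gamma\le\gamma_0$. Let $J$ indicate the fibers broken so far in the current avalanche. We shall prove that up to $t_1$

$$\|\delta^*\|_1\le z^{-1/4},\qquad\|J\|_1\le z^{-3},\qquad\|(\gamma X)^*\|_1\le z^{-7/5}. \tag{H}$$

Here $X$ is the remainder in an expansion of $\delta$, defined in Eq. (17).

Let $U$ be the increase of $\ell$ since the trigger, and $I^0$ the state just before the trigger. Let $\mu=-\int e^{-\ell}dE$, summed since the trigger. Equation (7) gives

$$J\le\mathbf 1_{\rm trig}+\mu+I^0U,\qquad U\le P(VJ)\le CPJ. \tag{12}$$

Suppose that (H) holds before a step. The step changes $\delta$ and $X$ by at most $Cz^{-3}$ in $\|\cdot\|_1$. Lemma 2 thus still applies, and Eqs. (8) and (12) give $\|J\|_1\le Cz^{-3}$ after the step.

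It therefore suffices to assume (H) with extra factors $C$ and to recover it without them. Under this assumption an avalanche changes $\xi$ by at most $Cz^{-3}$. Hence $\gamma\ge\gamma_0/2$, and sums of smooth functions of $\xi$ can be replaced by integrals.

**Lemma 3.** *Uniformly over avalanches, $U\prec z^{-1}$ and $PJ\prec z^{-1}$. At intact fibers, $P^2J\prec\theta^3$. Over the whole history, the following numbers of pairs that break in the same step are $\prec z^{1/2}$:*

- *(i) pairs of neighbors of a fiber $x$ that is still intact;*
- *(ii) pairs $y,y'$ with $y$ adjacent to $x$ and $y'$ adjacent to $y$.*

*Proof.* The field $P^3\mu$ is a difference of two values of one martingale, so Lemma 1 gives $P^3\mu\prec\theta^3$. Iterating Eq. (12) from $P^3J$ to $P^kJ$ gives $P^3J\prec\theta^3$.

Next let $w_{xy}\le w_0$ be a nonnegative kernel of fixed range and total mass at most one. For each $x$, cut the sequence of single tests into blocks in which the $w$-weighted break probabilities add up to between $w_0$ and $2w_0$. There are at most $C/w_0$ blocks. By Lemma 1, the weighted number of breaks in each is $\prec w_0$. An avalanche meets at most $2+wU/w_0$ blocks. Hence $wU\prec\Lambda$ implies $wJ\prec w_0+\Lambda$.

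Take $w_{xy}=P^2(x,y)\mathbf 1\{y\ne x\}\le2z^{-2}$. Since $wU\le CP^3J$, we obtain $P^2J-J/z\prec\theta^3$. Thus $PU\prec z^{-1}$. The choice $w=P$ now gives $PJ\prec z^{-1}$, and so $U\prec z^{-1}$.

At an intact fiber we therefore have $zP(Iu)\prec z^{-1/2}$. The conditional mean of either pair count in one step is at most $O_\prec(z^{-1/2})\,zPu$. These means sum to $O_\prec(z^{1/2})$. Each single step count is $\prec1$, so we may truncate it at $z^\kappa$ and apply Lemma 1. ∎

## VI. Stability of the load field

### A. Exact identities

Unless stated otherwise, fields are now evaluated after the loads of a step have arrived and before its tests. The symbols $c,\tilde c$ denote smooth deterministic functions of $\xi$. Put $F(x)=x^2/2$ and

$$\tilde Pg=P(Eg),\qquad b=\tilde P1-1,\qquad\mathcal Bg=P\!\int\ell e^{\ell}g\,(-dI),$$

where the last sum runs over regular breaks. Let $\eta=\ell+\ln a$, with $a$ taken after the tests. Then

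$$\delta+\xi-s=PV=\mathcal Be^{-\eta}. \tag{13}$$

Equation (7) and summation by parts give

$$\mathcal B1=\tilde PF(\ell-u)-P\!\int[F(\ell)+\ell]\,dE+Q, \tag{14}$$

where, by Lemma 3,

$$Q=P\!\int E\,[(e^u-1)\ell-dF(\ell)]=\tfrac12P\!\int E(1+\ell)u^2+O_\prec(z^{-2})\prec z^{-1}.$$

In the same way, for a martingale $Y$,

$$\mathcal B(cY)=-P\!\int\ell cY\,dE-P\!\int G\,d(EY)+\tilde P(GY). \tag{15}$$

Here $G=\int c\,\ell\,(e^u-1)$. With $G^0=\int_0^\xi x\,c(x)\,dx$, another summation by parts gives

$$G=G^0+c\,\xi\delta-\int\xi\delta\,dc+O(\delta^{*2})+O_\prec(z^{-1}). \tag{16}$$

Let $\mathcal F_1$ be the class of finite sums of fields $c\,P\!\int\tilde c\,dE$. They are $\prec\theta$ by Lemma 1. The class contains $b$ and the fields

$$n=F(\xi)\,b-P\!\int[F(\xi)+\xi]\,dE,\qquad f=n+b .$$

Write $f=\sum_ic_iY_i$ with martingales $Y_i$, and define

$$M=\sum_i\Big[-P\!\int\ell c_iY_i\,dE-P\!\int G_i\,d(EY_i)+G_i^0\tilde PY_i\Big],$$

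$$n_2=\xi\tilde Pn-M-P\!\int[F(\ell)+\ell-F(\xi)-\xi]\,dE,$$

$$X=\delta-n-n_2+\xi\tilde Pu. \tag{17}$$

The fields $n$ and $n_2$ will be the first and second order fluctuations of the load. At intact fibers the last term of Eq. (17) is $\prec\theta^3$, by Lemma 3.

All integrands above are bounded, so $n_2\prec\theta$. By (H), $\|\delta^*\|_1\prec\theta$. At regular breaks $\ln a$ is Lipschitz in $a$, so $|\eta|\le C(\delta^*+P\delta^*)+O_\prec(\theta)$. Equations (13) and (14) then give

$$|PV-F(\xi)|\le C(P+P^2)\delta^*+O_\prec(\theta).$$

Since $\delta=PV-\langle V\rangle$, Eq. (6) yields

$$\delta\prec\theta,\qquad a=e^{-\xi}+O_\prec(\theta). \tag{18}$$

This recovers the first bound in (H).

### B. Self-averaging at second order

Let $\mathcal H$ be the class of fields $z^{-1}c(\xi)+O_\prec(\theta^3)$. These are spatially constant to the accuracy we need. Let $\mathcal F_2$ consist of sums of an element of $\mathcal H$ and finitely many terms $cY$, where $Y_x=\sum_y\int H_{xy}dE_y$ with

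$$|H_{xy}|\prec\theta P(x,y)+P^2(x,y),\qquad H_{xx}=z^{-1}\tilde c+O_\prec(\theta^3).$$

Fields in $\mathcal F_2$ are $\prec z^{-1}$.

**Lemma 4.**

- *(a) $Q\in\mathcal H$.*
- *(b) If $g,g'\in\mathcal F_1$, then $gg'$ and $\tilde Pg$ lie in $\mathcal F_2$. So does $n_2$.*
- *(c) If $g\in\mathcal F_2$, then $\tilde Pg$ and $\mathcal Bg$ lie in $\mathcal H$.*
- *(d) $\tilde Pn^2=v(\xi)/z+O_\prec(\theta^3)$.*

*Proof.* Reveal the tests singly. At each fiber, $\int(dE)^2$ equals $e^{2\ell}$ at the break, or zero if there is none, up to $O_\prec(z^{-1})$. Equation (18) and summation by parts give, with errors $O_\prec(\theta)$,

$$P\!\int c\,(-dI)\simeq\int_0^\xi c(x)e^{-x}dx,\qquad P\!\int c\,(dE)^2\simeq\int_0^\xi c(x)e^{x}dx. \tag{19}$$

(a) The square $u^2$ is $z^{-1}$ times the preceding increment of $P(V^2)$, plus terms from simultaneous breaks. While the fiber is intact, the latter sum to $O_\prec(\theta^3)$ by Lemma 3(i). By Eq. (19), $P(V^2)=c(\xi)+O_\prec(\theta)$. Since $E$ has bounded variation, we may replace $dP(V^2)$ by $dc$ in $Q$. Finally, $PE=1+O_\prec(\theta)$.

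(b) Let $Y=P\int c\,dE$ and $Y'=P\int\tilde c\,dE$. Then

$$YY'=\int Y\,dY'+\int Y'dY+z^{-1}P\!\int c\tilde c\,(dE)^2 .$$

The first two terms have integrands $\prec\theta P$, and the last lies in $\mathcal H$ by Eq. (19).

Since $Y_x$ does not involve $dE_x$, we have $d(EY)=E\,dY+Y\,dE$. Hence $\tilde PY$ has an integrand $\prec\theta P+P^2$, with diagonal entry $z^{-1}c\,(1+b)$. The same holds for $P\int G\,d(EY)$, whose diagonal entry is $z^{-1}c\,G^0+O_\prec(\theta^3)$. The other terms of $n_2$ have integrands $\prec\theta P$.

(c) For $g\in\mathcal H$, use $b\prec\theta$ and Eq. (19). For $g=cY$, we now have

$$d(E_xY_x)=E_x\,dY_x+Y_x\,dE_x+H_{xx}(dE_x)^2 .$$

After applying $P$, the first two terms have integrands $\prec\theta^2P+\theta P^2+P^3$. Their integrals are $\prec\theta^3$ by Lemma 1 and Eq. (5). The third term gives an element of $\mathcal H$ by Eq. (19). Thus $\tilde Pg\in\mathcal H$. The same computation in Eq. (15), with $G=G^0+O_\prec(\theta)$, gives $\mathcal Bg\in\mathcal H$.

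(d) The martingale terms of $n^2$ have zero diagonal, so $\tilde P$ reduces them to $O_\prec(\theta^3)$. What remains is

$$z^{-1}\int_0^\xi[F(\xi)-F(x)-x]^2e^x\,dx .$$

The integrand equals $x^2e^x$ plus the derivative of $[F(\xi)-F(x)]^2e^x$. The integral is therefore $v(\xi)$. ∎

### C. Equation for the remainder

Taylor expansion, with Eq. (18) and Lemma 3, gives

$$\tilde PF(\ell-u)=F(\xi)(1+b)+\xi\tilde P\delta+\tfrac12\tilde P\delta^2-\xi\tilde Pu+O_\prec(\theta^3).$$

At a breaking fiber, expanding $\ln\tilde Pe^{-\ell}$ gives

$$\eta=\delta+b-\tilde P\delta+\tfrac12\tilde P\delta^2-\tfrac12(b-\tilde P\delta)^2+O_\prec(\theta^3).$$

We have omitted here the neighbors that break in the same step. By Lemma 3, and in particular part (ii), they change $\mathcal Be^{-\eta}$ only by $O_\prec(\theta^3)$.

Now insert $\delta=n+n_2+X+O_\prec(\theta^3)$, which is valid at intact fibers. Note that $X\prec\theta$, and put $\hat X=|X|+P|X|$. Lemma 4 gives

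$$\eta=f+(X-\tilde PX)+\mathcal F_2+O_\prec(\theta)\hat X,\qquad\eta^2=f^2+O_\prec(\theta)\hat X+O_\prec(\theta^3),$$

where the name of a class stands for one of its elements. In Eq. (16), the contribution $c\xi n-\int\xi n\,dc$ belongs to $\mathcal F_1$, by summation by parts. Hence Eq. (15) and Lemma 4 give

$$\mathcal Bf=M+\tilde P(\xi fX)+\mathcal H+O_\prec(\theta)\,P\!\int|X|\,d\xi .$$

Substitute these expressions into Eq. (13), using $e^{-\eta}=1-\eta+\eta^2/2+O_\prec(\theta^3)$. The terms $n$, $n_2$ and $\xi\tilde Pu$ cancel by construction. With $Z=\mathcal B(X-\tilde PX)$, we obtain

$$\begin{aligned}X={}&h+\tilde P[(\xi+n-\xi f)X]-Z+\tfrac12\tilde PX^2\\&+O_\prec(\theta)\Big[\mathcal B\hat X+P\!\int|X|\,d\xi\Big]+O_\prec(\theta^3),\end{aligned} \tag{20}$$

where $h$ depends on time but not on position.

The lattice average of Eq. (20) gives $\gamma|h|\le C\|(\gamma X)^*\|_1+O_\prec(\theta^3)$. Since $\gamma$ decreases, Eq. (20) puts $(\gamma X)^*$ in the setting of Eq. (6). Together with (H), this gives

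$$\gamma X\prec z^{-7/5},\qquad X\prec z^{-4/5}. \tag{21}$$

Thus $\tilde PX^2\prec z^{-8/5}$. Summation by parts in Eq. (18) gives

$$P\!\int\gamma^{-1}(-dI)\le C\ln z+O_\prec(\theta/\gamma_0)\prec z^{1/10}.$$

The history terms on the second line of Eq. (20) are therefore $\prec z^{-1/2-7/5+1/10}=z^{-9/5}$.

Let $\rho=(\ell/a)\wedge C$ and $\omega=I\rho$, both taken before the tests. The same expansions give $\omega=E(\xi+n-\xi f)+O_\prec(z^{-4/5})$. Equation (20) becomes

$$X=h+P(\omega X)-Z+O_\prec(\theta^3). \tag{22}$$

### D. Subcriticality

The operator $P\omega$ describes one generation of an avalanche. Its row sums fluctuate on the scale $\theta$, which can exceed $\gamma$. The weight $\phi=1+b$ removes these fluctuations, since by Lemma 4(b)

$$P(\omega\phi)=\xi\phi+\tilde P(n-\xi f+\xi b)+O_\prec(z^{-4/5})=\xi\phi+O_\prec(z^{-4/5}).$$

At a fixed time, let $\Omega$ be the set where $1/2\le\phi\le2$ and $|P(\omega\phi)-\xi\phi|\le\gamma\phi/2$. Its complement is sparse because $z^{-4/5}\ll\gamma_0$. Put

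$$T=\mathbf 1_\Omega P\omega\mathbf 1_\Omega,\qquad R=\sum_{j\ge0}T^j .$$

Then $T\le CP$ and $T\phi\le(1-\gamma/2)\phi$, so $T^j1\le4(1-\gamma/2)^j$. For $g\ge0$ it follows that

$$Rg\le C\sum_{j<k}P^jg+\frac C\gamma\|g\|_1,\qquad\langle R1\rangle\ge\frac1{C\gamma}. \tag{23}$$

The second bound follows by applying $R$ to $(1-T)\phi\le C\gamma$, which holds outside a sparse set, and then averaging.

*Recovery of the bound on $X$.* Equation (22) reads $X=R[h-Z+O_\prec(\theta^3)]$. Now $\langle\delta\rangle=0$, the averages $\langle n\rangle$ and $\langle n_2\rangle$ are negligible, and $\langle\tilde Pu\rangle\le Cz^{-3}$. Hence $|\langle X\rangle|\le Cz^{-3}$, and Eq. (23) gives $|h|\le C\|Z\|_1+O_\prec(\theta^3)$. Using Eq. (23) again, we find up to any given time

$$h^*+\|(\gamma X)^*\|_2\le C\|Z^*\|_2+Cz^\kappa\theta^3. \tag{24}$$

Equation (22) also gives

$$X-\tilde PX=h-Z-\gamma\tilde PX+O_\prec(\theta)P|X|+O_\prec(\theta^3).$$

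The history estimate above then yields

$$Z=\mathcal B(h-Z-\gamma\tilde PX)+O_\prec(\theta^3).$$

Cut the range of $\xi$ into intervals of length $\beta$, depending only on $k$ and $A$. By Eq. (18), at most a fraction $2\beta$ of the neighbors of a site break in one interval. Let $\zeta_j$ be $\|Z^*\|_2$ at the end of interval $j$. The Cauchy–Schwarz inequality and Eq. (24) give

$$\zeta_j\le C\sqrt\beta\,\zeta_j+C\zeta_{j-1}+Cz^\kappa\theta^3 .$$

Choose $C\sqrt\beta\le1/2$. Induction over the intervals gives $\|Z^*\|_2\le Cz^\kappa\theta^3$. By Eq. (24), $\|(\gamma X)^*\|_1\le Cz^{\kappa-3/2}$, which recovers the third bound in (H).

*Recovery of the bound on $J$.* Freeze $\rho$, $T$ and $R$ just before a trigger. By Lemma 3, fibers breaking in that avalanche have $V\le\rho+O_\prec(z^{-1})$. Equation (12) gives

$$U\le TU+P(\rho\mu)+CP\mathbf 1_{\rm trig}+O_\prec(z^{-1})PJ .$$

Apply $P^kR$. The matrix $P^kRP$ has row sums at most $C/\gamma$ and entries at most $Cz^{-k/2}/\gamma$. The trigger term is therefore negligible. By Eq. (8), so is the martingale term, simultaneously for all sites and for all of the at most $N$ avalanches. Thus

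$$\|U\|_1\le z^{\kappa-2/5}\|J\|_1+z^{-4}.$$

Equations (8) and (12) also give $\|J\|_1\le\|U\|_1+z^{-4}$. Hence $\|J\|_1\le3z^{-4}$.

All three bounds in (H) have been recovered, so they hold up to $t_1$. By Eq. (18), the bundle reaches $t_1$ without collapsing.

## VII. Fracture strength

### A. Constitutive curve and lower bound

Consider a stable state up to $t_1$. By Lemma 4 and Eq. (21),

$$m_1=\langle E\delta\rangle\prec z^{-4/5},\qquad m_2=\langle E\delta^2\rangle=v(\xi)/z+O_\prec(z^{-13/10}).$$

Up to negligible terms, $\langle E\rangle=1$, the intact fraction is $q=\langle Ee^{-\ell}\rangle$, and $\sigma=\langle E\ell e^{-\ell}\rangle$. Expansion in $\delta$ gives

$$\varepsilon=\xi+m_1-m_2+O_\prec(\theta^3),\qquad qe^{\varepsilon}=1-m_2/2+O_\prec(\theta^3).$$

Since $\sigma=q\varepsilon$, this proves Eq. (3). At $t_1$ we have $1-\varepsilon\sim\gamma_0<D^{-3/5}$, and so

$$e\,\sigma(t_1)=1-\frac{v(1)}{2z}+O(z^{-6/5}). \tag{25}$$

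This is the lower bound in Eq. (4).

### B. Upper bound

After $t_1$ we no longer control the avalanches, and we use only martingales and load conservation. Consider any later stable state. Let $\hat\ell$ be the true load truncated at $K$. Define $\psi(y)=1-ye^{1-y}$ for $y<K$, and $\psi(K)=1-(K+1)e^{1-K}$. This function is bounded below by a constant multiple of $(y-1)^2\wedge1$.

An intact heavy fiber carries at most its threshold. The excesses of thresholds over $K$, revealed as fibers become heavy, are independent exponential variables of mean one. Up to a negligible error, it follows that

$$e\sigma\le1-\langle E\psi(\hat\ell)\rangle. \tag{26}$$

Since $\sigma\ge\sigma(t_1)$, we have $\langle E\psi(\hat\ell)\rangle\le1/z$. This has three consequences.

1. Heavy fibers have density at most $C/z$. Indeed, each has a threshold above $K$ with conditional probability at least $e^{-K}$, and it then contributes to $\langle E\psi\rangle$. Funnels also have density at most $C/z$, because a funnel requires $\nu>e^{-K}/4$ or $P\chi_K>e^{-K}/4$. The first event has probability at most $e^{-z/C}$.
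2. By Cauchy–Schwarz, $|q-1/e|\le C\theta$. So at most a fraction $C\theta$ of the fibers broke after $t_1$. Since $d\sigma=q\,ds$, the increase of $s$ is at most $C/z$.
3. By load conservation, irregular fibers have delivered a total load of at most $CN/z$ to regular ones.

Let $\hat n$ be $n(t_1)$ clipped at $\pm z^\kappa\theta$. Taylor's formula near $y=1$, and the lower bound on $\psi$ elsewhere, give

$$\psi(\hat\ell)\ge\hat n(\hat\ell-1)-\tfrac12\hat n^2-C|\hat n|^3. \tag{27}$$

At $t_1$, both $\langle E\hat n(\hat\ell-1)\rangle$ and $\langle E\hat n^2\rangle$ equal $v(1)/z+O_\prec(z^{-13/10})$. Afterwards the second is a martingale and changes negligibly. The first changes by a negligible martingale plus $\int\langle E\hat n\,d\hat\ell\rangle$.

By items 1 and 3, replacing $d\hat\ell$ by $d\bar\ell=ds+P\,dV$ in this integral costs at most $Cz^\kappa\theta^3$. Since $P$ is symmetric, the integral becomes

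$$\int\langle E\hat n\rangle\,ds+\int\langle P(E\hat n)\,dV\rangle .$$

The field $P(E\hat n)$ is $\prec z^{-1}$ at $t_1$ by Lemma 4(b). It remains $\prec z^{\kappa-1}$ by Lemma 1. By item 2, both integrals are $\prec z^\kappa\theta^3$.

For small $\kappa$, Eqs. (26) and (27) now give

$$e\sigma\le1-\frac{v(1)}{2z}+O(z^{-6/5}).$$

Together with Eq. (25), this proves Eq. (4) and completes the proof of Theorem 1. ∎

## VIII. Statistics of bursts

The size $\Delta$ of a burst is the number of fibers that break in it.

**Theorem 2.** *As $D\to\infty$, the fraction of bursts before collapse that have a given size $\Delta$ converges in probability to*

$$p(\Delta)=\int_0^1\frac{(x\Delta)^{\Delta-1}e^{-x\Delta}}{\Delta!}\,(1-x)e^{1-x}\,dx, \tag{28}$$

*which behaves as $\Delta^{-5/2}/\sqrt{2\pi}$ for large $\Delta$. For fixed $0<x<1$, the mean size of the bursts recorded up to the stress $xe^{-x}$ is*

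$$\frac{e^x-1}{x}+\frac{v(x)}{4D\,x(1-x)}+O(D^{-6/5}). \tag{29}$$

*Proof.* Triggers occur at rate $Nq\,ds=N\,d\sigma$, at uniformly chosen intact fibers. The number of bursts up to stress $\sigma$ is therefore $N\sigma+O(N^{2/3})$, and their mean size is $(1-q)/\sigma$ up to a negligible error. Solving Eq. (3) at $\sigma=xe^{-x}$ gives

$$q=e^{-x}\left[1-\frac{v(x)}{4D(1-x)}\right]+O(D^{-6/5}),$$

and Eq. (29) follows.

By Eqs. (4) and (25), only $o(N)$ bursts occur after $t_1$. Before $t_1$, outside a sparse set determined by the past, intact fibers carry the load $\xi+o(1)$ and have $ze^{-\xi}(1+o(1))$ intact neighbors. With probability $1-o(1)$, the trigger lies at distance more than $\Delta+1$ from that set.

The first $\Delta$ breaks preserve these estimates. Each gives its neighbors independent break probabilities of order $1/z$, with sum $\xi+o(1)$. Two fibers share at most two neighbors, so collisions have vanishing probability. These breaks therefore follow, in the limit, a branching process with Poisson offspring of mean $x=\xi$.

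The total progeny of that process has the Borel law, which is the first factor in Eq. (28). The second factor is the limit of $d\sigma/\sigma_c$. The law of large numbers for martingale differences gives the convergence, and Stirling's formula gives the tail. ∎

Equation (28) is the ELS burst law of Hemmer and Hansen [3] for exponential thresholds. The same argument identifies the limiting distribution of the temporal profile of a burst with that of the generation sizes of the branching process.

## IX. Discussion

The nearest neighbor fiber bundle does converge to the mean field model, as Ref. [4] proposed, but the convergence is algebraic. The relative loss of strength is asymptotically $0.117/D$. The constitutive curve and the mean burst size have nonzero corrections of the same order. In the size range of Eq. (2), the strength stays strictly below its mean field value in every sufficiently large finite dimension.

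The theorem is asymptotic, and it does not rule out Eq. (1) as a fit for $D\le8$. At $D=8$ the $1/D$ term is about $1.5\%$, which is smaller than the quoted uncertainty of $\sigma_c^*$ in Ref. [4]. The faster decay reported in Ref. [5] concerns another redistribution rule and another observable, so it does not conflict with Eq. (4).

Branching process descriptions of load redistribution have been developed for stochastic transfer rules [11]. On high dimensional lattices, the closest rigorous results known to us concern majority bootstrap percolation [12,13]. That process is monotone, and the leading shift of its threshold on the hypercube is of order $\sqrt{\ln D/D}$. The present dynamics is history dependent, so monotone comparison is not available. Load fluctuations of order $D^{-1/2}$ are present here too, but they enter the strength only through their variance.

Our proof relies on the lack of memory of exponential thresholds. It does not cover $L\to\infty$ at fixed $D$, where rare clusters are expected to control failure. Other threshold distributions, and the finite $D$ corrections to the fitted burst exponent and the pulse asymmetry, remain open.

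## References

[1] S. Pradhan, A. Hansen, and B. K. Chakrabarti, Rev. Mod. Phys. **82**, 499 (2010).

[2] H. E. Daniels, Proc. R. Soc. London A **183**, 405 (1945).

[3] P. C. Hemmer and A. Hansen, J. Appl. Mech. **59**, 909 (1992).

[4] Z. Danku, G. Ódor, and F. Kun, Phys. Rev. E **98**, 042126 (2018); arXiv:1902.10826.

[5] S. Sinha, J. T. Kjellstadli, and A. Hansen, Phys. Rev. E **92**, 020401(R) (2015); arXiv:1501.02489.

[6] A. Batool, G. Pál, Z. Danku, and F. Kun, arXiv:2202.08364 (2022).

[7] L. Erdős, A. Knowles, and H.-T. Yau, Ann. Henri Poincaré **14**, 1837 (2013).

[8] D. A. Freedman, Ann. Probab. **3**, 100 (1975).

[9] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[10] C. McDiarmid, in *Surveys in Combinatorics, 1989* (Cambridge University Press, 1989), p. 148.

[11] J. Lehmann and J. Bernasconi, arXiv:0909.4185 (2009); arXiv:1003.2091 (2010).

[12] J. Balogh, B. Bollobás, and R. Morris, Combin. Probab. Comput. **18**, 17 (2009).

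[13] V. Koval and Y. Peres, arXiv:2611.33087 (2026).
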